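\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\e}{\mathbf e}
\newcommand{\vac}{\mathbf 1}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}{\Large\bf Compact conformal field theories of irrational
central charge from parafermion-like screening operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
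\end{center}

\noindent{\bf Abstract}
It is proved that for a dense set of irrational numbers $c$ there is a compact
two-dimensional conformal field theory of central charge $c$ whose only
conserved currents are those of the Virasoro algebra. These theories have a
convergent operator product expansion, modular invariant torus correlation
functions, a normalizable vacuum and a nondegenerate two-point function. They
are logarithmic, hence not unitary. They are obtained by applying a general
deformation theorem to lattice theories with a background charge.

\section{Introduction}

Parafermions [ZF] and $Z$-operators [LW] commute up to a fractional power of
$z_1-z_2$. They belong to the generalized vertex algebras of [DL], and Gao and
Li [GL] showed that any compatible set of such operators generates one, even
when the exponents are irrational. A generalized vertex algebra is, however,
only a chiral object. In physics, parafermions serve to build conformal field
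theories, in which left and right movers are paired so that all correlation
functions are single-valued and modular invariant. One would like to know what
new theories can be built when the exponents are irrational.

A theory is {\em compact} if it has finitely many states below each energy.
Rational theories are compact, and their central charges are rational ([AM],
[V]). Toroidal models, their orbifolds and current-current deformations [Mo]
give irrational theories, but the central charge remains rational and the chiral
algebra remains large. A typical compact theory is expected to have no currents
beyond the Virasoro algebra. Constructing an irrational theory of this kind is a
long-standing problem; see [Ma, Section 1.1] for its status in the unitary case
and [AB] for candidates.

The closest earlier construction is the compactified imaginary Liouville theory
of Guillarmou, Kupiainen and Rhodes [GKR], extended to higher rank in [Y]. It is
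a rigorous, non-unitary version of the Coulomb gas ([DF], [DSZ]). As explained in
[GKR], its consistency forces the central charge to be rational. A compact boson
with a background charge and no potential can have irrational central charge,
but it has a conserved current of weight one, and the expectation value of its
identity field is zero.

The main result of this paper (Theorem \ref{tmain}) is the construction of
compact theories of central charge
\begin{equation}\label{ec}
c=d-12b-6\sqrt{a^2+4b^2}.
\end{equation}
Here $a\ge1$, $b$ and $d$ are integers, $a^2+4b^2$ is not a square, and either
$(d,b)=(1,-1)$, or $d\ge2$ and $b\ge1$. These numbers are dense in $\R$; the
simplest is $13-6\sqrt5$. In each theory the operator product expansion
converges, all torus correlation functions are modular invariant, the identity
has nonzero expectation value, the two-point function is nondegenerate, and both
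chiral algebras are exactly the Virasoro vertex operator algebra. The effective
central charge is $d$, so it can be arbitrarily large. To our knowledge these are
the first compact theories of irrational central charge with these properties,
unitary or not.

The idea is to pair a left-moving screening operator with a {\em different}
right-moving one. Both have irrational exponents, but for suitable quadratic
irrationals their product and the background charge lie in one even unimodular
lattice. We perturb the lattice theory by a sum of such products. By charge
conservation, each correlation function involves only finitely many orders of
the perturbation. The interaction resembles that of sine-Liouville theory
[KKK]. Quadratic irrational screening parameters also occur in Flohr's chiral
algebras ([F], [E]), whose central charges are integers. Defining a first-order
deformation by integrating outside discs is a known method ([RSZ], [Kr]), and we
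pass to all orders by the $T^1$-lifting device of [R].

Our theories are logarithmic, so they do not settle the unitary problem. Their
spectrum is that of a toroidal model, shifted by a constant. We prove the axioms
in genus zero and genus one, and we do not treat higher genus.

In Section 2 we give the definitions and some general properties. The
deformation theorem is proved in Section 3. In Section 4 we apply it to lattices
and prove the main result.

\section{Definition and basic properties of conformal field algebras}

We use a logarithmic version of the conformal full field algebras of Huang and
Kong ([HK1], [HK2]).

Let $R$ be a finite-dimensional commutative local $\C$-algebra; the case of
final interest is $R=\C$. Let $F=\bigoplus F_{h,\bar h}$ be a direct sum of free
$R$-modules, where $h,\bar h\in\R$ and $h-\bar h\in\Z$. Set
$F_E=\bigoplus_{h+\bar h=E}F_{h,\bar h}$ and $\overline F=\prod_EF_E$, with
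projections $\Pi_E$. We always assume that $F$ is {\em compact}, that is,
$\bigoplus_{E\le E_0}F_E$ has finite rank for every $E_0$. Limits, derivatives
and integrals in $\overline F$ are taken componentwise.

We write $\bv$ for a list $(v_1,z_1;\dots;v_n,z_n)$ of vectors $v_i\in F$ and
distinct points $z_i\in\C$. For an operator $T$, the list $T^{(i)}\bv$ has $Tv_i$
in place of $v_i$. An element $u\in\overline F$ in a slot stands for the sum over
$E$ of the terms with $\Pi_Eu$ in that slot.

\begin{de}{\em
A {\em conformal field algebra} over $R$ is such an $F$, with vectors
$\vac\in F_{0,0}$, $\omega\in F_{2,0}$, $\bar\omega\in F_{0,2}$ and maps
$\bv\mapsto Y(\bv)\in\overline F$, multilinear in the $v_i$ and smooth in the
$z_i$, which satisfy the following conditions. We put $\Y(u,x)v=Y(u,x;v,0)$.

(A1) $Y$ is symmetric in the pairs $(v_i,z_i)$, $Y(v,0)=v$ and
$Y(\vac,z;\bv)=Y(\bv)$.

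(A2) If $\bu=(u_1,y_1;\dots;u_m,y_m)$ and $\max|y_j|<\min|z_i-z|$, where $\bv$
may be empty, then
$$Y(u_1,z+y_1;\dots;u_m,z+y_m;\bv)=Y(Y(\bu),z;\bv),$$
and the series converges absolutely and locally uniformly.

(A3) $Y(\omega,z;\bv)$ is holomorphic in $z$, and
$\Y(\omega,z)=\sum_{n\in\Z}L_nz^{-n-2}$ with
$L_nF_{h,\bar h}\subset F_{h-n,\bar h}$. Moreover
$\partial_{z_i}Y(\bv)=Y(L_{-1}^{(i)}\bv)$. The antiholomorphic counterparts hold
for $\bar\omega$ and its modes $\bar L_n$.

(A4) On $F_{h,\bar h}$ we have $L_0-h=\bar L_0-\bar h$, and this operator,
denoted by $N$, is nilpotent.

We say that $F$ has {\em central charge} $c$ if the $L_n$, and also the
$\bar L_n$, satisfy the Virasoro relations with central charge $c$.}
\end{de}

Conditions (A1) and (A2) express locality and crossing symmetry. For
$\lambda\in\C^\times$, let $\lambda^L=\lambda^{L_0}\bar\lambda^{\bar L_0}$; on
$F_{h,\bar h}$ this means $\lambda^{h-\bar h}|\lambda|^{2\bar h+2N}$. We shall
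usually omit the antiholomorphic counterpart of a statement.

\begin{lem}\label{lward}
In a conformal field algebra, $[L_m,\bar L_n]=0$ and
\begin{align}
Y(\omega,z;\bv)&=\sum_i\sum_{k\ge-1}(z-z_i)^{-k-2}Y(L_k^{(i)}\bv)
+\sum_{n\le-2}z^{-n-2}L_nY(\bv),\label{eward}\\
[L_m,\Y(u,x)]&=\sum_{k\ge-1}\binom{m+1}{k+1}x^{m-k}\Y(L_ku,x),\label{ecomm}\\
\lambda^LY(\bv)&=Y(\lambda^Lv_1,\lambda z_1;\dots;\lambda^Lv_n,\lambda z_n).
\label{escale}
\end{align}
\end{lem}

\pf By (A2), the Laurent expansion of $Y(\omega,z;\bv)$ at $z_i$ is
$\sum_k(z-z_i)^{-k-2}Y(L_k^{(i)}\bv)$, and that at infinity is
$\sum_nz^{-n-2}L_nY(\bv)$. Since $E$ is bounded below, each component is a
rational function of $z$. Its partial fraction decomposition is (\ref{eward}).
The residue theorem gives (\ref{ecomm}) and
$L_0Y(\bv)=\sum_i(z_i\partial_{z_i}Y(\bv)+Y(L_0^{(i)}\bv))$. The latter and its
counterpart integrate to (\ref{escale}).

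By (A3), $L_{-1}\bar\omega=0$, and by (\ref{ecomm}),
$[L_{-1},L_k]=-(k+1)L_{k-1}$. Descending induction on $k$ gives
$L_k\bar\omega=0$ for $k\ge-1$. Now (\ref{ecomm}) gives $[L_m,\bar L_n]=0$.\eop

\begin{de}{\em
A conformal field algebra is {\em bounded} if $F=F^0\otimes R$ for an
orthogonally graded Hermitian space $F^0$, the operator $N$ has coefficients in
the maximal ideal of $R$, and the following hold.

(B1) $\sum_E\theta^{-E}\dim F_E<\infty$ for all $\theta>1$. There is $C>0$ such
that $|E-E'|^{-1}\le C(1+|E|+|E'|)$ whenever $E\ne E'$ and $F_E,F_{E'}\ne0$.

(B2) If the closed discs $|x-z_i|\le r_i$ are disjoint and lie in $|x|<r_0$, then
$$\|\Pi_EY(\bv)\|\le C\,r_0^{E}\prod_ir_i^{-E_i}\|v_i\|
\qquad\mbox{for }v_i\in F_{E_i},$$
where $C$ is independent of $E$ and the $E_i$, and is locally uniform in the
$z_i$.}
\end{de}

Slightly enlarging the $r_i$ and shrinking $r_0$ improves (B2) by a factor
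$\theta^{-E-\sum E_i}$ with $\theta>1$. Thus factors of subexponential growth
can always be absorbed. With (B1), this also shows that all series obtained by
nesting discs converge absolutely.

\begin{lem}\label{lest}
Let $F$ be bounded. There is an integer $k_0$ such that for $u\in F_{E_u}$,
$$\Pi_E\Y(u,x)\Pi_{E'}=|x|^{E-E'-E_u}\sum_{k=0}^{k_0}(\log|x|)^k\,
\Phi^{E,E'}_k(x/|x|),$$
where $\|\Phi_k^{E,E'}\|\le C_{u,\theta}\,\theta^{E+E'}$ for every $\theta>1$.
\end{lem}

\pf The formula follows from (\ref{escale}), since a fixed power of $N$ is zero.
The coefficients of a polynomial of degree at most $k_0$ are bounded by a
multiple of its maximum on a given interval. So the estimate follows from (B2),
with $|x|$, $r_0$ and the radius of the disc at $0$ all close to $1$.\eop

We turn to genus one. Let $F$ have central charge $c$. Define real numbers $a_n$
by $\exp(\sum_{n\ge1}a_nx^{n+1}\partial_x)x=e^x-1$. Following [Z], set
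$$U=\exp\sum_{n\ge1}a_n(L_n+\bar L_n),\qquad v[w]=(e^w)^LUv.$$
For $\tau$ in the upper half plane and $q=e^{2\pi i\tau}$, set
\begin{equation}\label{etrace}
Z_\tau(v_1,w_1;\dots;v_n,w_n)=|q|^{-c/12}\sum_E\operatorname{tr}_{F_E}
\Pi_EY(v_1[w_1],e^{w_1};\dots;v_n[w_n],e^{w_n};\,\cdot\,,0)\,q^L .
\end{equation}

\begin{de}{\em
We say that $F$ is {\em modular invariant} if (\ref{etrace}) converges absolutely
when all $|\operatorname{Re}(w_i-w_j)|<2\pi\operatorname{Im}\tau$, defines a
function of distinct points of the torus $\C/2\pi i(\Z+\Z\tau)$, and satisfies
$Z_{\tau+1}=Z_\tau$ and
\begin{equation}\label{emod}
Z_{-1/\tau}(\tau^{-L}v_1,w_1/\tau;\dots;\tau^{-L}v_n,w_n/\tau)
=Z_\tau(v_1,w_1;\dots;v_n,w_n).
\end{equation}}
\end{de}

A {\em torus system} is a family $G(v_1,w_1;\dots;v_n,w_n)$, $n\ge1$, of
symmetric multilinear smooth functions of distinct points of this torus, with two
properties. First, $\partial_{w_i}$ and $\partial_{\bar w_i}$ act as $L_{-1}$ and
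$\bar L_{-1}$ on $v_i$. Second, as $w\to0$ there is an asymptotic expansion
\begin{equation}\label{etorusope}
G(u,w_1+w;v,w_1;\dots)\sim\sum_EG(\Pi_E\Y(u,w)v,w_1;\dots).
\end{equation}

\begin{prop}\label{ptorus}
Let $F$ be bounded, of central charge $c$. Then (\ref{etrace}) converges in the
stated domain, $Z_{\tau+1}=Z_\tau$, and both sides of (\ref{emod}) are torus
systems.
\end{prop}

\pf Choose $r<\min|e^{w_i}|$ and $r_0>\max|e^{w_i}|$ with $r_0|q|<r$. Convergence
follows from (B1) and (B2), since $N$ grows subexponentially by Lemma \ref{lest}.
The sum depends only on $q$. If a circle about $0$ separates the points
$e^{w_i}$ into two groups, then by (A2) the operator in (\ref{etrace}) is a
product of two operators. Cyclicity of the trace and (\ref{escale}) allow us to
multiply the points of the outer group by $q$. Hence $Z_\tau$ is well defined on
the torus.

We use Huang's change of coordinate formula ([H]; [FB, Lemma 6.5.6]),
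\begin{equation}\label{ehuang}
U\Y(u,w)v=\Y(u[w],e^w-1)Uv,
\end{equation}
as an identity of formal expansions at $w=0$. It is the exponentiated form of
(\ref{ecomm}) for $m\ge1$. Its proof uses only (\ref{ecomm}), the Virasoro
relations and the derivative property, so it applies here to each of the two
Virasoro algebras. Taking $v=\vac$ gives $UL_{-1}=(L_{-1}+L_0)U$, which is the
derivative property for $Z_\tau$.

By (A2) and (\ref{escale}), the fields $u[w_1+w]$ and $v[w_1]$ in (\ref{etrace})
may be replaced, for small $w$, by the single field
$(e^{w_1})^L\Y(u[w],e^w-1)Uv$ at $e^{w_1}$. By Lemma \ref{lest} and (B2), its
components with $E>E_0$ contribute $O(|w|^{E_0-C})$, where $C$ does not depend on
$E_0$. Thus (\ref{ehuang}) gives (\ref{etorusope}). The assertion for the
left-hand side of (\ref{emod}) follows by (\ref{escale}).\eop

\section{Conformal field algebras deformed by marginal operators}

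Up to Proposition \ref{pfirst}, $F$ is a bounded conformal field algebra over
$R$. We shall need to deform by fields which are primary only up to total
derivatives.

\begin{de}{\em
A vector $S\in F_{1,1}$ is {\em marginal} if there are $B\in F_{0,0}$,
$A_k\in F_{1-k,0}$ and $\bar A_k\in F_{0,1-k}$ such that
$$NS=L_{-1}\bar L_{-1}B,\qquad L_kS=\bar L_{-1}A_k,\qquad
\bar L_kS=L_{-1}\bar A_k\qquad\mbox{for }k\ge1.$$
We fix these vectors and put $A_0=L_{-1}B$, $\bar A_0=\bar L_{-1}B$.}
\end{de}

Suppose that, as $t\to0^+$, a function $g(t)$ is a finite linear combination of
terms $t^\alpha(\log t)^k$, $\alpha\in\R$, plus $o(1)$. Its {\em finite part}
$\FP g$ is the coefficient with $\alpha=k=0$. For marginal $S$ set
$$K_r=\FP\int_{t<|x|<r}\Y(S,x)\,d^2x,\qquad d^2x=\tfrac i2\,dx\wedge d\bar x.$$
The finite part of $\int_t^rx^{\alpha-1}(\log x)^kdx$ is
$\partial_\alpha^k(r^\alpha/\alpha)$ if $\alpha\ne0$, and is
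$(\log r)^{k+1}/(k+1)$ if $\alpha=0$. Hence the components of $K_r$ have no
constant term as functions of $r$. By Lemma \ref{lest} and (B1), for every
$\theta>1$,
\begin{equation}\label{eK}
\|\Pi_EK_r\Pi_{E'}\|\le C_\theta\,\theta^{E+E'}r^{E-E'}(1+|\log r|)^{k_0+1}.
\end{equation}

Given $\bv$, choose discs as in (B2), and let $X$ be the complement of the small
discs in the large one. Define
\begin{equation}\label{edelta}
\delta Y(\bv)=\int_XY(S,x;\bv)\,d^2x+\sum_iY(K_{r_i}^{(i)}\bv)-K_{r_0}Y(\bv).
\end{equation}
The series converge by (\ref{eK}) and (B2). By (A2) the result does not depend on
the radii, since $K_{r'}-K_r$ is an integral over an annulus. Let $X_t$ be the
region with $r_i=t$ and $r_0=1/t$. By (\ref{eK}), all but finitely many terms of
the series in (\ref{edelta}) have sum $o(1)$, and the remaining terms have finite
part zero. Therefore
\begin{equation}\label{efp}
\delta Y(\bv)=\FP\int_{X_t}Y(S,x;\bv)\,d^2x.
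\end{equation}
Let $\epsilon^2=0$, and put $Y'=Y+\epsilon\,\delta Y$.

\begin{lem}\label{lope}
The maps $Y'$ satisfy {\em (A1), (A2)} and {\em (B2)} over $R[\epsilon]$.
\end{lem}

\pf Given discs as in (B2), use (\ref{edelta}) with slightly larger inner discs
and a slightly smaller outer disc. The integral is estimated by (B2) for $Y$,
with an additional small disc about $x$. The other terms are estimated by (B2)
and (\ref{eK}). This proves (B2).

Symmetry is clear. For $\bv=(v,0)$ the three terms of (\ref{edelta}) cancel. Since
$K_r\vac=\int_{|x|<r}Y(S,x)\,d^2x$, inserting $K_r\vac$ at $z$ restores the
integral over the disc about $z$. This proves (A1).

For (A2) we must show that
$$\delta Y(u_1,z+y_1;\dots;u_m,z+y_m;\bv)
=Y(\delta Y(\bu),z;\bv)+\delta Y(Y(\bu),z;\bv).$$
Choose $r$ with $\max|y_j|<r<\min|z_i-z|$. Use it as the outer radius in the
first term on the right, and as the radius at $z$ in the second. The terms
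$\mp Y(K_rY(\bu),z;\bv)$ cancel. By (A2) for $Y$, the two integrals become the
parts, inside and outside the circle $|x-z|=r$, of the integral on the left. The
remaining terms become the remaining terms on the left. All these series converge
absolutely by (B2) and (\ref{eK}).\eop

For a holomorphic function $\xi(x)$, consider the field-valued one-form
$$\eta_\xi=\frac i2\Big(\xi(x)\,S\,d\bar x
-\sum_{k\ge0}\frac{\xi^{(k+1)}(x)}{(k+1)!}\,A_k\,dx\Big).$$
Marginality and (A3) give
\begin{equation}\label{eexact}
d_xY(\eta_\xi,x;\bv)=\sum_{k\ge-1}\frac{\xi^{(k+1)}(x)}{(k+1)!}\,
Y(L_kS,x;\bv)\,d^2x.
\end{equation}
Set
\begin{equation}\label{eM}
M_n=\FP\oint_{|x|=t}\Y(\eta_{x^{n+1}},x)\qquad\mbox{for }n\in\Z.
\end{equation}
Define $\bar M_n$ in the same way, exchanging $x$ with $\bar x$, $A_k$ with
$\bar A_k$, and $i$ with $-i$; circles are always oriented counterclockwise. By
(\ref{escale}), $M_nF_{h,\bar h}\subset F_{h-n,\bar h}$, and the circles $|x|=1/t$
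give the same finite part. On a circle about $0$ we have
$x\,d\bar x=-\bar x\,dx$, so that
\begin{equation}\label{espin}
M_0-\bar M_0=-\frac i2\FP\oint_{|x|=t} d_x\Y(B,x)=0.
\end{equation}

\begin{prop}\label{pfirst}
With $Y'$, $\omega'=\omega-\epsilon M_{-2}\vac$ and
$\bar\omega'=\bar\omega-\epsilon\bar M_{-2}\vac$, the space $F[\epsilon]$ is a
bounded conformal field algebra over $R[\epsilon]$, and $L_n'=L_n-\epsilon M_n$.
\end{prop}

\pf Apply (\ref{eward}) to $Y(\omega,z;S,x;\bv)$. By (\ref{eexact}), its polar
part at $z=x$, multiplied by $d^2x$, is $d_xY(\eta_\xi,x;\bv)$ with
$\xi(x)=(z-x)^{-1}$. Integrate as in (\ref{efp}), removing a disc about $z$ also,
and use Stokes' theorem. On each boundary circle expand $\xi$ in a power series
and use (A2). By Lemma \ref{lest}, all but finitely many terms have sum $o(1)$.
The circles about $z_i$, $\infty$ and $z$ contribute, respectively,
$$-\sum_{k\ge-1}(z-z_i)^{-k-2}Y(M_k^{(i)}\bv),\qquad
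-\sum_{n\le-2}z^{-n-2}M_nY(\bv),\qquad Y(M_{-2}\vac,z;\bv).$$
The other terms of (\ref{eward}) integrate to the same terms with $\delta Y$ in
place of $Y$. Thus (\ref{eward}) holds for $Y'$, $\omega'$ and $L_n-\epsilon M_n$.
In particular $Y'(\omega',z;\bv)$ is holomorphic in $z$, and the case $\bv=(v,0)$
identifies its modes.

Next differentiate (\ref{edelta}), noting that the $i$-th disc moves with $z_i$.
We get
$$\partial_{z_i}\delta Y(\bv)-\delta Y(L_{-1}^{(i)}\bv)=Y(T^{(i)}\bv),\qquad
T=[L_{-1},K_{r_i}]-\oint_{|x|=r_i}\Y(\eta_1,x).$$
Since $[L_{-1},\Y(S,x)]=\partial_x\Y(S,x)$, Stokes' theorem gives $T=-M_{-1}$.
This is the derivative property, and by iteration it gives smoothness. Condition
(A4) follows from (\ref{espin}), and the rest is Lemma \ref{lope}.\eop

We now pass to a finite deformation. Let $F^0$ be a bounded conformal field
algebra over $\C$ of central charge $c$. We mark its structure maps by a
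superscript $0$. Assume that $F^0$ is graded by an abelian group $\Gamma$ of
{\em charges}, so that $Y^0$ adds charges and $\vac,\omega^0,\bar\omega^0$ have
charge zero. Let $\deg:\Gamma\to\mathbb Q$ be a homomorphism. Let $S\in F^0_{1,1}$
be a sum of primary vectors of degree one, and let $\Gamma_0$ be the subgroup
generated by their charges. Then $S$ is marginal with $B=A_k=\bar A_k=0$, and
(\ref{eM}) becomes
\begin{equation}\label{eM0}
M_n^0=\pi\,[x^{-n-1}\bar x^{-1}]\,\Y^0(S,x),\qquad
\bar M_n^0=\pi\,[x^{-1}\bar x^{-n-1}]\,\Y^0(S,x),
\end{equation}
where the brackets extract a coefficient. Consider the following conditions.

\medskip
(H1) If $h,\bar h\in\Z$ and $h+\bar h\le2$, every charge in $\Gamma_0$ which
occurs in $F^0_{h,\bar h}$ has degree at most two.

(H2) $M_0^0S\in L^0_{-1}\bar L^0_{-1}F^0$, and for $k\ge1$,
$M_k^0S\in\bar L_{-1}^0F^0$ and $\bar M_k^0S\in L^0_{-1}F^0$.

(H3) $L^0_{-1}$ and $\bar L^0_{-1}$ are injective in positive degrees.

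(H4) $F^0$ is modular invariant. There is $J\in F^0_{1,0}$ with
$\bar L^0_{-1}J=0$ such that $\operatorname{Res}_x\Y^0(J,x)$ acts on vectors of
charge $\gamma$ by a scalar $j(\gamma)$, where $j$ is additive and
$j(\gamma)\ne0$ whenever $\deg\gamma\ne0$.

\begin{thm}\label{tdeform}
Assume {\em (H1)--(H4)}. Then the graded space $F^0$ carries a modular invariant
conformal field algebra $F$ of central charge $c$, with $Y=\sum_{k\ge0}Y^k$ and
$L_n=\sum_{k\ge0}L_n^k$. The terms with index $k$ raise the degree by $k$ and
preserve charges modulo $\Gamma_0$. Moreover $L_n^1=-M_n^0$ and
$\bar L_n^1=-\bar M_n^0$.
\end{thm}

\pf Let $R_k=\C[\mu]/(\mu^k)$. Call a map or a vector {\em homogeneous} if its
coefficient of $\mu^l$ changes charges by (or has charges) elements of $\Gamma_0$
of degree $l$.

First, we construct bounded algebras $\mathcal A_k=(Y,\omega,\bar\omega)$ over
$R_k$, with homogeneous data, such that $\mathcal A_1=F^0$ and $\mathcal A_{k+1}$
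reduces to $\mathcal A_k$. Suppose that $\mathcal A_k$ has been constructed, with
$L_n=L_n^0-\mu M_n^0+\cdots$. By (H1), the terms of order $\mu^2$ and higher in
$L_nS$ vanish for $n\ge0$. By (H2) there are vectors $B,A_n,\bar A_n$, each equal
to $\mu$ times a fixed vector of degree two with charges in $\Gamma_0$, which
satisfy the marginality conditions with $L^0_{-1},\bar L^0_{-1}$ in place of
$L_{-1},\bar L_{-1}$. By (H1) again, this replacement makes no difference. So $S$
is marginal in $\mathcal A_k$, and Proposition \ref{pfirst} gives an algebra
$\mathcal A_k+\epsilon\,\delta\mathcal A_k$. Put
$$\mathcal A_{k+1}=\mathcal A_1+\int_0^\mu\delta\mathcal A_k\,d\mu.$$
These data are homogeneous. They reduce to $\mathcal A_k$ because, for $k>1$,
$\delta\mathcal A_k$ reduces to $\delta\mathcal A_{k-1}$. Hence the injective
homomorphism $R_{k+1}\to R_k[\epsilon]$, $\mu\mapsto\mu+\epsilon$, takes
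$\mathcal A_{k+1}$ to $\mathcal A_k+\epsilon\,\delta\mathcal A_k$. Therefore
$\mathcal A_{k+1}$ satisfies all the axioms.

Second, the vectors $L_0\omega-2\omega$, $L_1\omega$, $L_2\omega-\frac c2\vac$ and
$L_n\omega$ $(n\ge3)$ are homogeneous, vanish at $\mu=0$, and are killed by
$\bar L_{-1}$ by Lemma \ref{lward}. The lowest nonzero coefficient of such a
vector would contradict (H3). So they vanish, and by (\ref{ecomm}) each
$\mathcal A_k$ has central charge $c$.

Third, let $G$ be the difference of the two sides of (\ref{emod}) for
$\mathcal A_k$. By Proposition \ref{ptorus} it is a torus system, and by (H4) it
vanishes at $\mu=0$. Suppose that $G=\mu^lG_l+\cdots$ for all insertions, where
$0<l<k$. Then $G_l$ is a torus system for $F^0$. Let $v_i$ have charge $\gamma_i$.
The function $G_l(J,w;v_1,w_1;\dots)$ is elliptic in $w$, and the sum of its
residues is
$$j(\gamma_1+\dots+\gamma_n)\,G_l(v_1,w_1;\dots;v_n,w_n)=0.$$
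By homogeneity, $G_l(v_1,w_1;\dots;v_n,w_n)$ vanishes unless
$\sum\deg\gamma_i=-l$, and in that case $j(\sum\gamma_i)\ne0$. So $G_l=0$, and
$\mathcal A_k$ is modular invariant.

Finally we put $\mu=1$. Once the degrees of the inputs and of the output component
are fixed, every term in (A1)--(A4), (\ref{etrace}) and (\ref{emod}) is a multiple
of one and the same power $\mu^l$. Each $F_E$ contains only finitely many degrees.
Hence the components of $Y$ are polynomials in $\mu$, and each identity and each
convergence statement at $\mu=1$ follows from the same statement in some
$\mathcal A_{l+1}$.\eop

\section{Conformal field algebras of irrational central charge}

Fix integers $a,b,d$ as in (\ref{ec}). Put $D=a^2+4b^2$, and define $P,Q>0$ and
$\ell\ge0$ by
$$Q^2=\tfrac12\sqrt D+b,\qquad P^2=\tfrac12\sqrt D-b,\qquad\ell^2=2b+2.$$
Then $2PQ=a$, $P^2+\ell^2-Q^2=2$, and $P/Q=2P^2/a$ is irrational.

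Let $\e_0,\dots,\e_{d-1}$ be the standard basis of $\R^d$. On pairs
$\gamma=(\gamma_L,\gamma_R)\in\R^d\oplus\R^d$ we use the form
$\gamma_L\cdot\gamma_L'-\gamma_R\cdot\gamma'_R$. Let $\Gamma$ be the lattice with
basis
$$\alpha_0=\tfrac Qa(\e_0,\e_0),\quad\beta_0=P(\e_0,-\e_0),\quad
\alpha_i=\tfrac\ell2(\e_i,\e_i),\quad\beta_i=\tfrac1\ell(\e_i,-\e_i)\quad(0<i<d).$$
It is a sum of $d$ hyperbolic planes, so it is even and unimodular. Put
$\rho=a\alpha_0$, and for $\gamma=\sum(m_i\alpha_i+n_i\beta_i)$ put
$\deg\gamma=m_0/a$.

For $\lambda\in\R^d$ let $\cF_\lambda$ be the Fock module for
$[J^i_m,J^k_n]=m\delta_{ik}\delta_{m+n,0}$ on which $J_0^i=\lambda_i$, with its
usual Hermitian form. The vertex operators of these modules form a generalized
vertex algebra ([DL], [GL]); their exchange exponents $\lambda\cdot\lambda'$ are in
general irrational. Pairing left and right movers, with the sign
$(-1)^{\sum n_im_i'}$ in the product of charges $\gamma$ and $\gamma'$, gives the
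lattice full vertex algebra (see [Mo])
$$F^0=\bigoplus_{\gamma\in\Gamma}\cF_{\gamma_L}\otimes\cF_{\gamma_R}.$$
Let $e^\gamma$ be the lowest vector of charge $\gamma$, and let $\bar J^i_n$ act on
the second factor. We use the conformal vector
$\omega^0=\frac12\sum_i(J^i_{-1})^2\vac+QJ^0_{-2}\vac$ and its right-moving
counterpart. The central charge is $d-12Q^2$, which is (\ref{ec}). The vector
$e^\gamma$ is primary, with
\begin{equation}\label{eweights}
h=\tfrac12(|\gamma_L-\rho_L|^2-Q^2),\qquad
\bar h=\tfrac12(|\gamma_R-\rho_R|^2-Q^2).
\end{equation}
Since $\rho\in\Gamma$, we have $h-\bar h\in\Z$.

\begin{prop}\label{pfree}
$F^0$ is a bounded, modular invariant conformal field algebra.
\end{prop}

\pf The maps $Y^0$ are products over $2d$ chiral bosons, so we first consider one
boson. For a real measure $\nu$ of mass $\nu_0$, put
$|\nu\rangle_z=\exp(\sum_{k\ge1}\frac1kJ_{-k}\int(x-z)^kd\nu)\,e^{\nu_0}$. Take
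discs as in (B2). Let $\nu^i$ be real measures on the circles $|x-z_i|=r_i$ whose
densities are trigonometric polynomials. Wick's theorem gives the generating
function
\begin{equation}\label{ewick}
Y^0(|\nu^1\rangle_{z_1},z_1;\dots;|\nu^n\rangle_{z_n},z_n)
=\exp\Big(\sum_{i<k}\iint\log(x-y)\,d\nu^i(x)\,d\nu^k(y)\Big)
\Big|\sum_i\nu^i\Big\rangle_0 .
\end{equation}
The standard properties (A1)--(A4) can be read from this formula; (A2) is its
Taylor expansion.

The first part of (B1) is clear. By (\ref{eweights}), a fixed integer multiple of
each $E$ lies in $\Z[\sqrt D]$, and the Galois conjugate of $E$ is $O(1+|E|)$.
Taking the norm of $E-E'$ gives the second part.

For (B2), let $H=\frac12J_0^2+\sum_{k\ge1}J_{-k}J_k$. Let $\nu^\infty$ be a measure
of the same kind on $|x|=r_0$ such that $\nu=\nu^\infty+\sum\nu^i$ has mass zero.
Pair (\ref{ewick}) with the covector obtained from the lowest one by
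$\exp(-\sum_{k\ge1}\frac1kJ_k\int x^{-k}d\nu^\infty)$. Normalize each input to have
norm one after applying $r_i^{-H}$, and the covector to have norm one after
applying $r_0^{H}$. The Fourier series of $\log|x-y|$ on a circle gives
$$\|r_i^{-H}|\nu^i\rangle_{z_i}\|^2=\exp\Big(-\iint\log|x-y|\,d\nu^i\,d\nu^i\Big).$$
The squared norm of the covector is given by the same formula with an extra factor
$r_0^{2m^2}$, where $m$ is the mass of $\nu^\infty$, and the pairing has a matching
factor $r_0^{m^2}$. Hence the normalized pairing has absolute value
$$\exp\Big(\tfrac12\iint\log|x-y|\,d\nu\,d\nu\Big)\le1,$$
because a measure of mass zero has nonnegative logarithmic energy.

Thus, for fixed charges, the Bargmann generating function $\Phi(\zeta)$ of the
tensor $r_0^{-H}Y^0(r_1^H\cdot,z_1;\dots;r_n^H\cdot,z_n)$ satisfies
$|\Phi(\zeta)|\le e^{\|\zeta\|^2/2}$. Divide the variables belonging to the $k$-th
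oscillators by $\theta^k$, where $\theta>1$. Gaussian integration bounds the
squared Hilbert--Schmidt norm of the resulting tensor by
$\prod_{k\ge1}(1-\theta^{-2k})^{-n-1}$, uniformly in the charges and the points.
Now take the product over all bosons. The sum of their operators $H$ differs from
$E$ by $O(1+|E|^{1/2})$. This difference, the powers of $\theta$ and the number of
charges in $F^0_E$ are absorbed by changing the radii slightly. This proves (B2).

The trace of a product of lattice vertex operators vanishes unless
$\sum\gamma_k=0$. In that case $Z_\tau(e^{\gamma_1},w_1;\dots;e^{\gamma_n},w_n)$ is,
up to a constant sign,
$$|\eta(\tau)|^{-2d}\prod_{i<k}\vartheta(w_i-w_k)^{\gamma_{iL}\cdot\gamma_{kL}}\,
\overline{\vartheta(w_i-w_k)}^{\,\gamma_{iR}\cdot\gamma_{kR}}
\sum_{\gamma\in\Gamma}q^{|\gamma_L|^2/2}\bar q^{|\gamma_R|^2/2}
e^{\gamma_L\cdot W_L+\gamma_R\cdot W_R}.$$
Here $\vartheta$ is the odd theta function with $\vartheta'(0)=1$,
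$W_L=\sum w_k\gamma_{kL}$ and $W_R=\sum\bar w_k\gamma_{kR}$. The background charge
has disappeared after the shift $\gamma\mapsto\gamma+\rho$. This is the usual torus
function of an even unimodular lattice. It satisfies (\ref{emod}) by Poisson
summation and the identity
$\vartheta(w/\tau,-1/\tau)=\tau^{-1}e^{w^2/4\pi i\tau}\vartheta(w,\tau)$. The
vectors $e^\gamma$ generate $F^0$ under operator products, so (\ref{emod}) follows
for all vectors from Proposition \ref{ptorus} and (\ref{etorusope}).\eop

We now choose the perturbation. Put $\Delta=\{\pm\beta_0\}$ if $d=1$, and
$$\Delta=\{\pm\beta_0\pm2\alpha_i,\ \pm\beta_0\pm\ell^2\beta_i\ :\ 0<i<d\}
\qquad\mbox{if }d\ge2,$$
with independent signs. Note that $2\alpha_i=\ell(\e_i,\e_i)$ and
$\ell^2\beta_i=\ell(\e_i,-\e_i)$. Let $g_\sigma=-1$ for
$\sigma=\pm(\beta_0+2\alpha_i)$, and $g_\sigma=1$ for all other $\sigma\in\Delta$. Set
\begin{equation}
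S=\sum_{\sigma\in\Delta}g_\sigma e^{\rho+\sigma},\qquad V=e^{2\rho}.
\end{equation}
By (\ref{eweights}), $S\in F^0_{1,1}$ and $V\in F^0_{0,0}$. We have
\begin{equation}\label{esums}
g_\sigma g_{-\sigma}=1,\qquad\sum_\sigma\sigma=0,\qquad
\sum_\sigma\sigma_L\otimes\sigma_R=-|\Delta|P^2\,\e_0\otimes\e_0.
\end{equation}
The next lemma is where irrationality removes the obstructions of higher order.

\begin{lem}\label{lres}
Let $\gamma\in\Gamma_0$, and suppose that the total weight $E$ of $e^\gamma$ is
rational and at most $2$. Then $\gamma=0$, $\gamma=2\rho$, or $\gamma\in\rho+\Delta$.
\end{lem}

\pf Write $\gamma=k\rho+n\beta_0+\sum_{i>0}(2m_i\alpha_i+\ell^2n_i\beta_i)$ with
integer coefficients $k,n,m_i,n_i$, and put $m=\sum(m_i^2+n_i^2)$. If $d\ge2$, then
$m\equiv k\pmod 2$. We have
$$E=((k-1)^2-1)Q^2+n^2P^2+\ell^2m.$$
This is rational only if $(k-1)^2+n^2=1$, which settles the case $d=1$. Let $d\ge2$,
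so that $\ell^2\ge4$. If $n=0$ and $k\in\{0,2\}$, then $E=\ell^2m$, and so $m=0$. If
$k=1$ and $n=\pm1$, then $E=2+\ell^2(m-1)$ with $m$ odd, and so $m=1$.\eop

\begin{prop}
The pair $(F^0,S)$ satisfies {\em (H1)--(H4)}.
\end{prop}

\pf Lemma \ref{lres} gives (H1). Since $P/Q$ is irrational, a charge of nonzero
degree has $\gamma_L\cdot\e_0\ne0$ and $\gamma_R\cdot\e_0\ne0$. The operator
$L_{-1}^0$ is injective on $\cF_\lambda$ for $\lambda\ne0$, and its kernel on $\cF_0$
is spanned by the lowest vector. This gives (H3). With Proposition \ref{pfree} and
$J=J^0_{-1}\vac$ we also get (H4).

By Lemma \ref{lres}, only the pairs $(\sigma,-\sigma)$ contribute to $M^0_kS$ for
$k\ge0$. With $s=\rho+\sigma$, their product is
\begin{equation}\label{epair}
\Y^0(e^{\rho+\sigma},x)e^{\rho-\sigma}=(-1)^a|x|^{-4}
(1+x\,s_L\cdot J_{-1}+\cdots)(1+\bar x\,s_R\cdot\bar J_{-1}+\cdots)V.
\end{equation}
From (\ref{eM0}) and (\ref{esums}) we obtain $M^0_kS=0$ for $k\ge2$, and
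\begin{equation}\label{eMS}
M^0_0S=(-1)^a2\pi b|\Delta|\,J^0_{-1}\bar J^0_{-1}V,\qquad
M^0_1S=(-1)^a\pi Q|\Delta|\,\bar J^0_{-1}V.
\end{equation}
The same holds with left and right exchanged. Since $L^0_{-1}V=2QJ^0_{-1}V$ and
$\bar L^0_{-1}V=2Q\bar J^0_{-1}V$, this proves (H2).\eop

From now on $F$ is the algebra given by Theorem \ref{tdeform}.

\begin{prop}\label{pvac}
There is a linear functional $\langle\cdot\rangle$ on $F$, supported on $F_{0,0}$,
such that $\langle\vac\rangle=1$ and
$\langle L_nv\rangle=\langle\bar L_nv\rangle=0$ for all $n\le1$ and $v\in F$. For
every nonzero $u\in F$ there is $v\in F$ with $\langle Y(u,1;v,0)\rangle\ne0$.
\end{prop}

\pf The functional will vanish on charges outside $\Gamma_0$, so we consider only
charges in $\Gamma_0$. By Lemma \ref{lres}, there are then no vectors of weights
$(n,0)$ for integers $n<0$. Those of weights $(0,0)$ are spanned by $\vac$ and $V$,
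and those of weights $(1,0)$ by the $J^i_{-1}\vac$ and $J^i_{-1}V$. By (H1), $L_0$
and $L_1$ act on the descendants of $V$ of total weight at most two as they do in
$F^0$. So $L_0$ kills $\vac$ and $V$, and $L_1$ kills $J^i_{-1}V$ and
$J^i_{-1}\bar J^k_{-1}V$. It remains to find the constants $\kappa_i$ in
$$L_1J^i_{-1}\vac=-2Q\delta_{i0}\vac+\kappa_iV.$$

By (\ref{eM0}) and (\ref{epair}),
$$\bar L_{-1}J^i_{-1}\vac=\pi\sum_\sigma g_\sigma\,
((\rho+\sigma)_L\cdot\e_i)\,e^{\rho+\sigma}+y_i,\qquad
L_1e^{\rho+\sigma}=-(-1)^a\pi g_{-\sigma}\,(\rho-\sigma)_R\cdot\bar J_{-1}V,$$
where $y_i$ is a combination of the $J^k_{-1}\bar J^l_{-1}V$. By (\ref{esums}),
$\sum_\sigma(\rho+\sigma)_L\otimes(\rho-\sigma)_R=|\Delta|\sqrt D\,\e_0\otimes\e_0$.
Since $L_1$ commutes with $\bar L_{-1}$, we get $\kappa_i=\kappa\delta_{i0}$ with
$$\kappa=-(-1)^a\,\frac{\pi^2|\Delta|\sqrt D}{2Q}\ne0.$$
The same computation gives
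$\bar L_1\bar J^i_{-1}\vac=\delta_{i0}(-2Q\vac+\kappa V)$. So
$\langle\vac\rangle=1$, $\langle V\rangle=2Q/\kappa$ defines the functional.

Let $u_\gamma$ be a nonzero charge component of $u$ of least degree. The
contragredient of the Fock module of charge $\gamma$ has charge $2\rho-\gamma$, so
there is $v$ of that charge such that $V$ has nonzero coefficient in
$Y^0(u_\gamma,1;v,0)$. All other contributions to $Y(u,1;v,0)$ have degree greater
than two, or have degree two and charge different from $2\rho$. Hence
$\langle Y(u,1;v,0)\rangle\ne0$.\eop

It remains to find the conserved currents. Let $\Sigma$ consist of the vectors
$(P+Q)\e_0\pm\ell\e_i$ with $0<i<d$ if $d\ge2$, and of $(P+Q)\e_0$ if $d=1$. For
$s\in\Sigma$ and $\lambda\cdot s\in\Z$, let $\cQ_s:\cF_\lambda\to\cF_{\lambda+s}$ be the
residue of the chiral vertex operator of $e^s$. It commutes with the $L^0_n$. It
involves only the boson in the direction $s$, and it also commutes with the
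Virasoro algebra of that boson for which $e^s$ has weight one. Let ${\rm Vir}_s$ be
the corresponding vertex subalgebra. Its central charge is $13-6t-6/t$, where
$t=|s|^2/2=(\sqrt D+a+\ell^2)/2$ is irrational. The following lemma is standard.

\begin{lem}\label{lscreen}
If $\lambda\cdot s$ is a negative integer, then $\cQ_s$ is injective on $\cF_\lambda$.
The kernel of $\cQ_s$ on $\cF_0$ is the tensor product of ${\rm Vir}_s$ and the
Heisenberg vertex algebra of $s^\perp$.
\end{lem}

\pf We may assume that there is only one boson. By the Kac determinant formula
[KR], the Verma module of weight $h$ is reducible exactly when
$h=h_{m,n}=((mt-n)^2-(t-1)^2)/4t$ for some integers $m,n\ge1$. Since $t$ is
irrational, the Verma modules of weight $h_{1,n}$ with $n\le0$ are irreducible, and
hence so are the Fock modules of these weights.

The module $\cF_\lambda$ has weight $h_{1,1+\lambda\cdot s}$. If $\lambda\cdot s<0$, it is
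irreducible and $\cQ_se^\lambda\ne0$, which proves the first assertion. The module
$\cF_s$ has weight $h_{1,-1}=1$ and $\cQ_sJ_{-1}\vac\ne0$, so $\cQ_s$ maps $\cF_0$ onto
$\cF_s$. Its kernel therefore has character $\prod_{n\ge2}(1-q^n)^{-1}$, which is that
of ${\rm Vir}_s$.\eop

\begin{lem}\label{ljoint}
The joint kernel of the $\cQ_s$, $s\in\Sigma$, on $\cF_0$ is the vertex subalgebra
generated by $\omega^0$.
\end{lem}

\pf For $d=1$ this is Lemma \ref{lscreen}, so let $d\ge2$. Regard $\cF_0$ as the ring
of polynomials in the Taylor coefficients of a curve $J(x)=\sum_{k\ge1}J_{-k}x^{k-1}$
in $\R^d$. Call the part of highest polynomial degree the {\em symbol}. The symbols
of the Virasoro descendants of $\vac$ span the differential polynomials in
$T=J\cdot J$. By induction on the degree, it suffices to show that the symbol $p$ of
a vector in the joint kernel is such a polynomial.

Let $\mathcal P_s$ be the ring of differential polynomials in $(s\cdot J)^2$ and the
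components of $J$ orthogonal to $s$. These generators and their derivatives are
algebraically independent. So Lemma \ref{lscreen} gives $p\in\mathcal P_s$ for
$s\in\Sigma$. In particular $p$ is invariant under the reflections in these $s$. The
angle $\varphi$ between the two vectors $(P+Q)\e_0\pm\ell\e_i$ satisfies
$$\cos\varphi=\frac{a+\sqrt D-\ell^2}{a+\sqrt D+\ell^2}.$$
As $a<\sqrt D$, the Galois conjugate of this number has absolute value greater than
one. So $\varphi/\pi$ is irrational, and $p$ is invariant under all rotations of each
plane $\R\e_0+\R\e_i$. Therefore $p$ is $O(d)$-invariant, and $p\in\mathcal P_s$ for
every nonzero $s\in\R^d$.

Where $J(0)\ne0$, write $J=\sqrt T\,\mathbf n$ with $|\mathbf n|=1$. Suppose that $p$
depends on the jet of $\mathbf n$, and let $k\ge0$ be the highest order of a derivative
of $\mathbf n$ that occurs. Fix orthogonal unit vectors $\mathbf n_0$ and $s$. Near
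$\mathbf n_0$, use as coordinates the components $y_1=s\cdot\mathbf n,y_2,\dots,y_{d-1}$
of $\mathbf n$ in an orthonormal basis of $\mathbf n_0^\perp$. Since $p\in\mathcal P_s$,
it is an analytic function $\tilde p$ of the jets of $T$, $y=y_1^2$ and
$y_2,\dots,y_{d-1}$. For $y>0$, and hence also at $y=0$, it involves derivatives of $y$
only up to order $k$. So
$$\partial p/\partial y_1^{(k)}=2y_1\,\partial\tilde p/\partial y^{(k)}$$
vanishes when $\mathbf n(0)=\mathbf n_0$. Since $\mathbf n_0$ and the tangent direction
$s$ are arbitrary, and the sphere is connected, this contradicts the choice of $k$.

Thus $p$ depends only on the jet of $T$. Taking $\mathbf n$ constant, and then replacing
it by $-\mathbf n$, we see that $p\in\C[T^{\pm1},T',T'',\dots]$. This algebraic identity
remains valid for complex $J$. The substitution
$J=(\frac12(1+T),\frac i2(1-T),0,\dots,0)$ shows that no negative power of $T$
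occurs.\eop

\begin{prop}\label{pchiral}
The kernel of $\bar L_{-1}$ in $F$ is spanned by the vectors
$L_{-n_1}\cdots L_{-n_k}\vac$ with $n_i\ge2$. The same holds with left and right
exchanged.
\end{prop}

\pf Let $u\ne0$ and $\bar L_{-1}u=0$. The component $u_0$ of $u$ of least degree is
killed by $\bar L^0_{-1}$. So $u_0=\sum_\lambda u_\lambda\otimes e^0$ with
$u_\lambda\in\cF_\lambda$ and $(\lambda,0)\in\Gamma$. Such charges have $m_0=n_0=0$, so
$u_0$ has degree zero and $\lambda\cdot\e_0=0$. If $u_1$ is the component of degree one,
then
$$\bar L^0_{-1}u_1=\bar M^0_{-1}u_0.$$
By (\ref{eM0}), the right-hand side involves only lowest vectors in the right-moving
factor. The left-hand side involves none. Hence $\bar M_{-1}^0u_0=0$.

If $d=1$, the component of right charge $(Q-P)\e_0$ gives $\cQ_su_0=0$ for
$s\in\Sigma$. If $d\ge2$, put $s_\pm=(P+Q)\e_0\pm\ell\e_i$. The cocycle signs in these
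products are $+1$ because $\ell^2$ is even. By the choice of $g_\sigma$, the components
of right charge $(Q-P)\e_0\pm\ell\e_i$ give $(\cQ_{s_-}\mp\cQ_{s_+})u_0=0$. So in both
cases $\cQ_su_\lambda=0$ for all $s\in\Sigma$ and all $\lambda$.

If $\lambda\ne0$, some $\lambda\cdot s$ is a negative integer, and $u_\lambda=0$ by Lemma
\ref{lscreen}. By Lemma \ref{ljoint}, $u_0$ is a combination of the vectors
$L^0_{-n_1}\cdots L^0_{-n_k}\vac$. Subtract from $u$ the same combination of the
$L_{-n_1}\cdots L_{-n_k}\vac$. The difference is killed by $\bar L_{-1}$ and has only
components of positive degree, so it is zero. For $L_{-1}$, use the terms of $S$ with
$-\beta_0$ in place of $\beta_0$.\eop

We can now state the main result.

\begin{thm}\label{tmain}
Let $a\ge1$, $b$ and $d$ be integers such that $a^2+4b^2$ is not a square, and such
that either $(d,b)=(1,-1)$, or $d\ge2$ and $b\ge1$. There is a compact, modular
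invariant conformal field algebra $F$ over $\C$ of irrational central charge
$$c=d-12b-6\sqrt{a^2+4b^2}$$
with the following properties.

{\em (1)} It has a conformally invariant expectation value with
$\langle\vac\rangle=1$, and its two-point function is nondegenerate.

{\em (2)} Its holomorphic fields are exactly those of the Virasoro vertex operator
algebra, and likewise for its antiholomorphic fields. In particular the vacuum is
unique.

{\em (3)} Its partition function is
$|\eta(\tau)|^{-2d}\sum_{\gamma\in\Gamma}q^{|\gamma_L|^2/2}\bar q^{|\gamma_R|^2/2}$, so that
its effective central charge is $d$.

These central charges form a dense subset of $\R$.
\end{thm}

\pf The algebra is given by Theorem \ref{tdeform}. Assertions (1) and (2) are
Propositions \ref{pvac} and \ref{pchiral}. Assertion (3) follows from (\ref{eweights}),
since $N$ is nilpotent.

For density, let $x\in\R$, and choose $y\in(0,1)$ with $x+6y\in\Z$. Let $a\to\infty$, and
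put $b=\lfloor a^2/4y\rfloor$ and $d=24b+x+6y$. Then $\sqrt{a^2+4b^2}-2b\to y$. So for
large $a$ the triple $(a,b,d)$ satisfies the hypotheses, and $c\to x$.\eop

\begin{rem}{\em
By (\ref{eMS}), $(L_0-1)S=-M_0^0S\ne0$. Thus $L_0$ is not diagonalizable, and $F$ is not
unitary. In the unperturbed algebra, $\vac$ lies in the image of $L^0_1$, so every
invariant functional vanishes on it. Property (1) is therefore created by the
perturbation, through the pairs of charges $\rho\pm\sigma$ whose sum is $2\rho$.}
\end{rem}

\begin{rem}{\em
For $d=1$ the two screening charges of the Virasoro algebra are $Q\pm P$, and the terms
of $S$ have charges $(Q+P,Q-P)$ and $(Q-P,Q+P)$. The potential in [GKR] has equal left
and right charges. Such a charge lies in a lattice together with $\rho$ only if $P/Q$
is rational. Exchanging the two screening charges in the right-moving factor replaces
this condition by $2PQ\in\Z$.}
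\end{rem}

\begin{thebibliography}{GKR}
\small
\bibitem[AM]{AM} G. Anderson and G. Moore, Rationality in conformal field theory,
{\em Comm. Math. Phys.} {\bf 117} (1988).
\bibitem[AB]{AB} A. Antunes and C. Behan, Coupled minimal conformal field theory models
revisited, {\em Phys. Rev. Lett.} {\bf 130} (2023).
\bibitem[DSZ]{DSZ} P. Di Francesco, H. Saleur and J.-B. Zuber, Relations between the
Coulomb gas picture and conformal invariance of two-dimensional critical models,
{\em J. Stat. Phys.} {\bf 49} (1987).
\bibitem[DL]{DL} C. Dong and J. Lepowsky, {\em Generalized Vertex Algebras and Relative
Vertex Operators}, Birkh\"auser, 1993.
\bibitem[DF]{DF} V. Dotsenko and V. Fateev, Conformal algebra and multipoint correlation
functions in 2D statistical models, {\em Nucl. Phys.} {\bf B240} (1984).
\bibitem[E]{E} D. E. Evans, A vertex operator algebra for the S-fold realisation of a
non-unitary Haagerup--Izumi modular fusion category, arXiv:2610.26341.
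\bibitem[F]{F} M. Flohr, $W$-algebras, new rational models and completeness of the $c=1$
classification, {\em Comm. Math. Phys.} {\bf 157} (1993).
\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, {\em Vertex Algebras and Algebraic Curves},
2nd ed., Amer. Math. Soc., 2004.
\bibitem[GL]{GL} Y. Gao and H. Li, Generalized vertex algebras generated by
parafermion-like vertex operators, {\em J. Algebra} {\bf 240} (2001).
\bibitem[GKR]{GKR} C. Guillarmou, A. Kupiainen and R. Rhodes, Compactified imaginary
Liouville theory, arXiv:2310.18226.
\bibitem[H]{H} Y.-Z. Huang, {\em Two-Dimensional Conformal Geometry and Vertex Operator
Algebras}, Birkh\"auser, 1997.
\bibitem[HK1]{HK1} Y.-Z. Huang and L. Kong, Full field algebras, arXiv:math/0511328.
\bibitem[HK2]{HK2} Y.-Z. Huang and L. Kong, Modular invariance for conformal full field
algebras, arXiv:math/0609570.
\bibitem[KR]{KR} V. Kac and A. Raina, {\em Bombay Lectures on Highest Weight
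Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.
\bibitem[KKK]{KKK} V. Kazakov, I. Kostov and D. Kutasov, A matrix model for the
two-dimensional black hole, {\em Nucl. Phys.} {\bf B622} (2002).
\bibitem[Kr]{Kriz} I. Kriz, Perturbative deformations of conformal field theories
revisited, arXiv:hep-th/0609018.
\bibitem[LW]{LW} J. Lepowsky and R. L. Wilson, The structure of standard modules, I,
{\em Invent. Math.} {\bf 77} (1984).
\bibitem[Ma]{Ma} D. Maz\'a\v c, Conformal field theory from automorphic forms on a
quantum group, arXiv:2611.06907.
\bibitem[Mo]{Mo} Y. Moriwaki, Two-dimensional conformal field theory, full vertex algebra
and current-current deformation, arXiv:2007.07327.
\bibitem[R]{R} Z. Ran, Deformations of manifolds with torsion or negative canonical
bundle, {\em J. Algebraic Geom.} {\bf 1} (1992).
\bibitem[RSZ]{RSZ} K. Ranganathan, H. Sonoda and B. Zwiebach, Connections on the
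state-space over conformal field theories, {\em Nucl. Phys.} {\bf B414} (1994).
\bibitem[V]{V} C. Vafa, Toward classification of conformal theories,
{\em Phys. Lett.} {\bf B206} (1988).
\bibitem[Y]{Y} Y.-A. Yao, Compactified imaginary Toda theory, arXiv:2605.25494.
\bibitem[ZF]{ZF} A. B. Zamolodchikov and V. A. Fateev, Nonlocal (parafermion) currents in
two-dimensional conformal quantum field theory and self-dual critical points in
$Z_N$-symmetric statistical systems, {\em Sov. Phys. JETP} {\bf 62} (1985).
\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras,
{\em J. Amer. Math. Soc.} {\bf 9} (1996).
\end{thebibliography}

\end{document}
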